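\documentclass[10pt,oneside]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\VFA}{VFA}
\DeclareMathOperator{\ACFA}{ACFA}
\DeclareMathOperator{\ACVF}{ACVF}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\gr}{gr}
\newcommand{\TV}{\widetilde{\VFA}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tG}{\widetilde{\mathbf{G}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
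\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\NTP}{\mathrm{NTP}_2}

\begin{document}
\title{Forking and Imaginaries for High Frobenius Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dor and Hrushovski identified the limit theory of the Frobenius on an algebraically closed, nontrivially valued field with the model companion of the $\omega$-increasing transformal valued fields. We extend their structure theorem from definable sets to interpretable sets, in every characteristic. In the geometric sorts, quantifiers can be eliminated up to algebraically bounded ones. The theory is $\NTP$, and forking is witnessed by quantifier free formulas. Every imaginary is interalgebraic with a geometric tuple, and the Galois group which remains is abelian and pro-$p$.

In characteristic zero this recovers the elimination of imaginaries of Hils and Rideau-Kikuchi. In positive characteristic we show that elimination of imaginaries in the geometric sorts is false, already for a definable subset of the line.
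\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Motivation and Background}
An automorphism $\sigma$ of a valued field is \emph{$\omega$-increasing} if $\sigma\gamma>n\gamma$ for all positive $\gamma$ in the valuation group and all $n\in\mathbf N$. Following \cite{DH}, we write $\VFA$ for the theory of perfect valued fields with such an automorphism. For a prime power $q$, let $K_q$ be an algebraically closed and nontrivially valued field of the corresponding characteristic, equipped with $x\mapsto x^q$. Ultraproducts of the $K_q$ with $q\to\infty$ are models of $\VFA$, and Dor and Hrushovski determined their theory.

\begin{thm}[{\cite[Theorem 0.4 and Corollary 0.5]{DH}}]\label{thm:DH}
\leavevmode
\begin{enumerate}
\item The theory $\VFA$ has a model companion $\TV$. It consists of the sentences true in $K_q$ for all large $q$.
\item If $B\models\VFA$ is algebraically closed, then any two models of $\TV$ containing $B$ are elementarily equivalent over $B$.
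\item In $\TV$, the residue field $k$ and the valuation group $\Gamma$ are stably embedded and fully orthogonal. They are a pure model of $\ACFA$ and a pure ordered $\mathbf Q(\sigma)$-vector space, respectively.
\item A transformal valued subfield is model theoretically algebraically closed exactly when it is inversive, algebraically closed as a field, and transformally Henselian.
\end{enumerate}
\end{thm}

This describes definable sets and algebraic closure in the field sort. To do geometric model theory one must also understand definable quotients, and one needs a notion of independence. In characteristic zero both are available: the theory is $\NTP$ by Chernikov and Hils \cite{ChH}, and it eliminates imaginaries in the geometric sorts by Hils and Rideau-Kikuchi \cite{HR}. Dor and Hrushovski expected the first result to persist in positive characteristic. To our knowledge both questions have remained open there.

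\subsection{Main Results}
The \emph{geometric sorts} $\G$ of \cite{HHM06} are the field $K$, the sets $S_n$ of $\cO$-lattices in $K^n$, and the sets $T_n=\bigsqcup_{s\in S_n}s/\cM s$. We write $\acl_0$ for algebraic closure in $\ACVF$, and $\acl,\dcl$ for the closures in $\TV{}^{\mathrm{eq}}$. The letter $p$ is the characteristic exponent, so in characteristic zero a pro-$p$ group is trivial.

\begin{thm}\label{thm:main}
Let $T$ be a completion of $\TV$, in any characteristic.
\begin{enumerate}
\item Let $A\subseteq\G$ satisfy $A=\acl_0(A)=\sigma A$. Every map $A\to\G$ which is elementary for $\ACVF$ and commutes with $\sigma$ is elementary for $T$.
\item The theory $T$ is $\NTP$. Every set of imaginaries is an extension base, and forking equals dividing over it. A global type in the field sort forks over a set $C$ if and only if one of its quantifier free formulas divides over $C$.
\item For every imaginary $e$ there is a geometric tuple $d\in\dcl(e)$ such that the number of conjugates of $e$ over $d$ is finite and a power of $p$. If $A\subseteq\G$ is algebraically closed in $\G$, then $\Aut(\acl(A)/A)$ is an abelian pro-$p$ group.
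\item If $p>1$, then $T$ does not eliminate imaginaries in $\G$, even after naming a set of parameters.
\end{enumerate}
\end{thm}

Clause (1) contains Theorem \ref{thm:DH}(2) as the case $A=\acl_0(B)$. Clauses (3) and (4) together show that \emph{a completion of $\TV$ eliminates imaginaries in the geometric sorts if and only if it has characteristic zero}.

The counterexample is explicit. Let $F$ be the fixed field of $k$ and let $\wp y=y^p-y$. For $x\in K$ and $\alpha\in k^\times$ put
\begin{equation}\label{eq:coset}
P(x,\alpha)=\{x+u:\ u\in\cO,\ \operatorname{res}u\in\alpha\,\wp(F)\}.
\end{equation}
For suitably generic $x$ and $\alpha$, this coset has no geometric code.

Each individual $K_q$ is a definitional expansion of a model of $\ACVF$, so it eliminates imaginaries in $\G$. The theorem says how far this is uniform in $q$.

\begin{cor}\label{cor:frob}
\leavevmode
\begin{enumerate}
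\item For every formula $E$ there are a formula $f$ and a number $n$ with the following property. If $q$ is large and $E$ defines an equivalence relation in $K_q$, then $f$ defines a map from the set of classes to a finite disjoint union of products of geometric sorts, with fibers of size at most $n$.
\item Fix a prime $p$, and let $E$ be the relation $P(x,\alpha)=P(x',\alpha')$. No formula defines an injective such map for infinitely many powers $q$ of $p$, even with parameters depending on $q$.
\end{enumerate}
\end{cor}

We comment on the proof and on its relation to earlier work.

\textbf{Wild Extensions and Haar Measure.} A quantifier free type can have many completions, because of finite $\sigma$-invariant Galois extensions of the Henselization. In characteristic zero these are visible in the residue field and the valuation group. In positive characteristic they can be wildly ramified, and \cite{DH} suggests that a proof of $\NTP$ should begin by controlling them in amalgams. We average over them instead. The lifts of $\sigma$ to an algebraic closure form a torsor under a profinite group, and Haar measure on this torsor gives a canonical Keisler measure with full support on the completions. This yields $\NTP$ and the description of forking. Combined with the density of quantifier free definable types, it also gives the finiteness in clause (3).

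\textbf{Previous Work.} The model companion in characteristic zero is due to Durhan \cite{Az}. The theorem of \cite{ChH} was extended to endomorphisms by Dor and Halevi \cite{DHa}, who also witness forking over saturated models by NIP formulas. An analogue for unrestricted automorphisms was proved in positive logic by Dobrowolski, Gallinaro and Mennuni \cite{DGM}. These $\NTP$ results assume residue characteristic zero. Keisler measures were used for $\NTP$ and forking by Johnson \cite{JoF}, in fields with several valuations.

The approach to imaginaries through definable types is Hrushovski's \cite{Hr14}; see also \cite{JoEI}. The density of \emph{quantifier free} definable types is the first step of \cite{HR}, where it is proved under general hypotheses. Theorem \ref{thm:density} is a version of that result, and we include a short proof suited to $\TV$. Section \ref{sec:galois} is guided by Hrushovski's discovery \cite{Hr12} that, for a stable theory with a generic automorphism, new imaginaries come from finite groupoids.

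\textbf{What Remains Open.} We do not give an explicit list of sorts in which $T$ fully eliminates imaginaries when $p>1$. Nor do we determine which abelian pro-$p$ groups occur in clause (3).

\subsection{Organization of the Paper}
Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:qe} proves clause (1). Section \ref{sec:haar} constructs the measure and proves most of clause (2). Section \ref{sec:density} completes clause (2) and shows that imaginaries are algebraic over their geometric parts. Section \ref{sec:galois} proves the rest of clause (3), and Section \ref{sec:counter} treats the counterexample.

\subsection{Conventions and Notation}
We fix a completion $T$, a large saturated model $\U$, and a still larger one $\U'\succ\U$ in which global types are realized. Parameter sets are small unless we say otherwise.

The subscript $0$ refers to the $\ACVF$ reduct, as in $\tp_0$ and $\dcl_0$. We put $\acl_\G(C)=\G\cap\acl(C)$ and $\nabla a=(\sigma^ia)_{i\in\mathbf Z}$. The quantifier free type of a field tuple $a$ over a model $M$ is identified with $\tp_0(\nabla a/M)$. When a type $\tp_0(d/\U)$ is said to be \emph{definable over $A$}, its definitions are required to be $\ACVF$ formulas over $A$.

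Balls are treated as geometric tuples by means of their codes. If $b$ is a closed ball of radius $\rho\in\Gamma$, then $\red(b)$ is the set of its open subballs of radius $\rho$. It is in bijection with $k$ over any model containing $b$.

For $A\subseteq\G$, let $\bG_A$ be the group of automorphisms of the \emph{valued field} $\U$ fixing $A$ pointwise, with the topology of pointwise convergence. Thus $\Aut(\U/A)$ is the centralizer of $\sigma$ in $\bG_A$.

\section{Preliminaries}\label{sec:prelim}

Besides Theorem \ref{thm:DH}, we use the following from \cite{DH}.

\begin{fact}[{\cite[Sections 4, 6 and 9]{DH}}]\label{fact:DH}
Let $M\models\TV$.
\begin{enumerate}
\item If $v(x)\notin\Gamma(M)$, then $\tp(x/M)$ is determined by the cut of $v(x)$ in $\Gamma(M)$. All $x\in\cO$ whose residue is transformally transcendental over $k(M)$ have the same type over $M$.
\item The model $M$ has a spherically complete immediate extension which is a model of $\VFA$. A spherically complete model of $\VFA$ is a model of $\TV$ provided that its residue field is a model of $\ACFA$ and its valuation group is a nonzero $\mathbf Q(\sigma)$-vector space.
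\end{enumerate}
\end{fact}

In particular, every parameter set lies in $M^{\mathrm{eq}}$ for a small spherically complete $M\prec\U$. By Theorem \ref{thm:DH}(3), the sort $\Gamma$ is o-minimal, and definable maps $k^n\to\Gamma$ have finite image.

\begin{fact}\label{fact:acvf}
\leavevmode
\begin{enumerate}
\item The theory $\ACVF$ is NIP, eliminates quantifiers in the field sort, and eliminates imaginaries in $\G$ \cite{HHM06}.
\item If $A=\acl_0(A)\subseteq\G$, then in $\ACVF$ every nonempty $A$-definable subset of $K^n$ contains an $A$-definable global type \cite{Hr14,JoEI}. By compactness, every $\ACVF$ type over $A$ in field variables has an $A$-invariant global extension.
\item Let $L/M$ be an extension of valued fields with $M$ spherically complete. If $V\subseteq L$ is a finite dimensional $M$-subspace and $y\in L\setminus V$, then $v$ attains a maximum on $y+V$ \cite[Chapter 12]{HHM08}.
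\end{enumerate}
\end{fact}

Suppose that $d_0,d_1,\ldots$ are linearly independent over a valued field, and that $\xi_n$ has maximal valuation in $d_n+\langle d_0,\ldots,d_{n-1}\rangle$. Induction on $n$ shows that $v(\sum c_i\xi_i)=\min v(c_i\xi_i)$ for all scalars $c_i$. Such a basis is called \emph{separated}.

\begin{fact}[\cite{CH}]\label{fact:acfa}
The theory $\ACFA$ is simple, and the fixed field of a model is pseudofinite. Let $k_0$ be a model and let $\alpha$ be transformally transcendental over $k_0$. This determines $\tp(\alpha/k_0)$, and every element of $\acl(k_0\alpha)\setminus k_0$ in the field sort is again transformally transcendental over $k_0$.
\end{fact}

\begin{fact}\label{fact:stable}
The following hold in any complete theory.
\begin{enumerate}
\item If $\psi(x,y)$ is NIP and unstable, then the instances of some Boolean combination of $\psi(x,y_1),\ldots,\psi(x,y_n)$ include an infinite strictly increasing chain \cite[Theorem II.4.7]{Sh}.
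\item If $C=\acl(C)$, then every type over $C$ has a global extension whose $\psi$-type is $C$-definable for every stable formula $\psi$ over $C$ \cite[Chapter 1, Section 2]{Pi}.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:connected}
If $A=\acl_0(A)\subseteq\G$, then $\bG_A$ has no proper open subgroup of finite index.
\end{lem}

\begin{proof}
Such a subgroup contains an open normal subgroup $O$. For some finite field tuple $c$, the group $O$ contains the stabilizer of every conjugate of $c$. Given $\tau\in\bG_A$, take an $A$-invariant global extension of $\tp_0(c/A)$, and let $c'$ realize its restriction to $A\cup\{c,\tau c\}$. Some $\tau'\in\bG_A$ fixes $c'$ and takes $c$ to $\tau c$. Both $\tau'$ and $\tau'^{-1}\tau$ lie in $O$, and so $\tau\in O$.
\end{proof}

\section{Quantifiers in the Geometric Sorts}\label{sec:qe}

We reduce Theorem \ref{thm:main}(1) to the field sort by lifting geometric elements in an invariant way. Throughout this section $A=\acl_0(A)=\sigma A$.

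\begin{lem}\label{lem:lift}
There is a small algebraically closed subfield $D=\sigma D$ of $\U'$ such that:
\begin{enumerate}
\item $A\subseteq\dcl_0(D)$;
\item $\tp_0(D/\U)$ is invariant under $\bG_A$;
\item the compositum $\U D$ has valuation group $\Gamma(\U)\oplus\Delta$, where $\Delta=\sigma\Delta$ is convex and contained in $v(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $t\in\U'$ with $\varepsilon=v(t)$ positive and smaller than every positive element of $\Gamma(\U)$. For each lattice $s\in A$ choose a basis matrix $\beta_s$ in $\U$. For each $u\in A$ lying in some $s/\cM s$, choose a representative $\tilde u$ in $\U$. Put
\[
m_s=\beta_sX_s,\qquad m_u=\tilde u+t\,\beta_sX_u .
\]
Here the $X_s$ are square matrices and the $X_u$ are vectors. Their entries lie in $\cO(\U')$ and are chosen so that, taken all together, the residues are transformally independent over $k(\U)$. Let $m$ enumerate the $m_s$ and $m_u$. Let $D$ be the algebraic closure of the field generated by $A\cap K$, $\nabla t$ and $\nabla m$. Then (1) holds, and so does (3), with $\Delta=\mathbf Q[\sigma^{\pm1}]\varepsilon$.

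The type $\tp_0(\nabla t,\nabla m/\U)$ is determined by two conditions. First, the $v(\sigma^it)$ are positive infinitesimals, each infinitely larger than its predecessor. Second, the coordinates $\sigma^iX$ of the $\sigma^im$ are integral, with residues algebraically independent over $k(\U)$. The second condition does not depend on the bases of the $\sigma^is$, or on the representatives of the $\sigma^iu$, used to compute the coordinates. Indeed, a change of basis acts on the residues by an invertible linear map over $k(\U)$. A change of representative does not affect them, since $v(\sigma^it)$ is infinitesimal. So this type is $\bG_A$-invariant.

Let $d$ be a finite tuple from $D$. It satisfies an algebraic $\ACVF$ formula over $A\cup\nabla t\cup\nabla m$. Only finitely many extensions of $\tp_0(\nabla t,\nabla m/\U)$ contain this formula, and $\bG_A$ permutes them. Each is singled out by one formula over $\U$, so it has an open stabilizer. By Lemma \ref{lem:connected} each is invariant, which gives (2).
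\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Extend the given map to an automorphism $g$ of the valued field $\U$, and put $\sigma'=g^{-1}\sigma g$. Then $g$ is an isomorphism $(\U,\sigma')\to(\U,\sigma)$. It is therefore enough to show that $A$ has the same type in these two structures.

Since $\sigma'$ and $\sigma$ agree on $A$, we have $\tau=\sigma'\sigma^{-1}\in\bG_A$. Let $D$ be as in Lemma \ref{lem:lift}. By (2), the map $\tau$ extends to an automorphism of the valued field $\U D$ fixing $D$. So $\sigma'=\tau\sigma$ extends to $\U D$, and agrees with $\sigma$ on $D$. This extension is $\omega$-increasing on the convex subgroup $\Delta$ and on the quotient $\Gamma(\U)$, hence on the whole valuation group.

Embed $(\U D,\sigma')$ in a model $\U''$ of $\TV$. By model completeness $(\U,\sigma')\prec\U''$. By Theorem \ref{thm:DH}(2), the field $D$ has the same type in $\U''$ as in $\U'$. In both structures, the elements of $A$ are obtained from $D$ by the same $\ACVF$ definable functions. Hence $A$ has the same type in both.
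\end{proof}

\section{The Haar Measure of a Quantifier Free Type}\label{sec:haar}

\subsection{Construction}
Let $M\models T$, possibly $M=\U$. Let $\fq$ be the quantifier free type over $M$ of a finite field tuple $a$. Let $N$ be the Henselization of the perfect hull of $M(\nabla a)$. Then $N$ is a model of $\VFA$ which depends only on $\fq$. Fix an algebraic closure $\bar N$, and let $\Sigma$ be the set of field automorphisms of $\bar N$ extending $\sigma|_N$. This is a torsor under $\Gal(\bar N/N)$. It is therefore a compact space with a unique translation invariant probability measure.

Since $N$ is Henselian, every $s\in\Sigma$ preserves the valuation ring of $\bar N$. It is $\omega$-increasing, because $v(\bar N)$ is the divisible hull of $v(N)$. By Theorem \ref{thm:DH}(1) and (2), the structure $(\bar N,s)$ determines a complete type $\fp_s$ of $a$ over $M$. Every completion of $\fq$ is of this form, as one sees by taking $\bar N$ inside a model which contains a realization.

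\begin{prop}\label{prop:haar}
For every formula $\varphi(x)$ over $M$, the set $\{s\in\Sigma:\varphi\in\fp_s\}$ is clopen. Let $\mu_\fq(\varphi)$ be its measure. Then $\mu_\fq$ is a Keisler measure over $M$, and:
\begin{enumerate}
\item $\mu_\fq(\varphi)>0$ if and only if $\varphi$ is consistent with $\fq$;
\item every automorphism of $M$ which preserves $\fq$ preserves $\mu_\fq$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $\varphi\in\fp_s$. By compactness, $\varphi(a)$ follows from $\TV$ and a finite part of the quantifier free diagram of $(\bar N,s)$. That part involves the values of $s$ at finitely many elements only, so it is shared by all lifts near $s$. The set is thus open, and its complement is open for the same reason. A nonempty open subset of $\Sigma$ has positive measure, which gives (1). For (2), extend the automorphism to $\bar N$, fixing $\nabla a$. Conjugation by this extension preserves $\Sigma$ and its measure.
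\end{proof}

We will use the following repeatedly. If the formulas $\varphi(x,b_j)$, $j\in\mathbf N$, are $r$-inconsistent and all have the same measure, then that measure is zero. Indeed, the sum of any finite number of their measures is at most $r-1$.

\subsection{The Tree Property and Forking}
A quantifier free formula in $x,y$ is equivalent to an $\ACVF$ formula in $\nabla x,\nabla y$, so it is NIP.

\begin{thm}\label{thm:ntp2}
The theory $T$ is $\NTP$.
\end{thm}

\begin{proof}
Suppose that $\varphi(x,y)$ has $\mathrm{TP}_2$, with $x,y$ in the field sort. Pass to a countable Skolemization. We obtain an array $(b_{ij})_{i<\omega_1,\,j\in\mathbf Z}$ whose rows are mutually indiscernible in the expanded language, and a tuple $a$, such that $\varphi(a,b_{i0})$ holds for all $i$ and each set $\{\varphi(x,b_{ij}):j\in\mathbf Z\}$ is $r$-inconsistent.

Consider a formula $\theta(x;\bar y)=\psi(x,t(y_1,\ldots,y_n))$, where $\psi$ is quantifier free in the original language and $t$ is a tuple of Skolem terms. It is NIP. Suppose that in each of $m$ rows there are increasing $n$-tuples $\bar b^{\,0}_i,\bar b^{\,1}_i$ on which $\theta(a;\bar y)$ is false and true, respectively. By mutual indiscernibility, the sequences $(\bar b^{\,\eta(i)}_i)_i$ for $\eta\in2^m$ all have the same type. So $\theta$ shatters $(\bar b^{\,0}_i)_i$, and $m$ is bounded in terms of $\theta$.

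There are only countably many such $\theta$. Hence some row $(b_j)_{j\in\mathbf Z}$ has the property that every $\theta(a;\bar y)$ is constant on its increasing tuples. Let $M$ be the Skolem hull of this row. The shift $b_j\mapsto b_{j+1}$ induces an automorphism of $M$, which preserves the quantifier free type $\fq$ of $a$ over $M$. By Proposition \ref{prop:haar}, the number $\mu_\fq(\varphi(x,b_j))$ is independent of $j$, and it is positive for $j=0$. This contradicts $r$-inconsistency.
\end{proof}

\begin{thm}\label{thm:fork}
A global type $\fp$ in the field sort forks over $C$ if and only if it contains a quantifier free formula which divides over $C$.
\end{thm}

\begin{proof}
One direction is immediate. For the other we may assume that $\fp$ has finitely many variables. Suppose that no formula in its quantifier free part $\fq$ divides over $C$. Let $(b_j)$ be $C$-indiscernible and let $\psi$ be quantifier free. By NIP, the formula $\psi(x,b_0)\wedge\neg\psi(x,b_1)$ divides over $C$, so it is not in $\fq$. It follows that $\fq$ is invariant under the Lascar strong automorphisms over $C$, and therefore so is $\mu_\fq$.

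The terms of a $C$-indiscernible sequence are conjugate under these automorphisms. So every formula which divides over $C$ has measure zero. Every formula in $\fp$ has positive measure. Thus $\fp$ does not divide over $C$, and being global, it does not fork over $C$.
\end{proof}

\section{Density of Definable Types}\label{sec:density}

In this section $C=\acl(C)$ is a set of imaginaries. To make the induction work, we keep track of the whole algebraic closure of a point.

\begin{defn}
A tuple $c$ of imaginaries of $\U'$ is \emph{good over $C$} if $\tp_0(\acl_\G(Cc)/\U)$ is definable over $\acl_\G(C)$.
\end{defn}

\begin{thm}\label{thm:density}
Every nonempty $C$-definable set $X\subseteq K^n$ has a point which is good over $C$. In particular, $X$ is consistent with a global quantifier free type which is definable over $\acl_\G(C)$.
\end{thm}

\subsection{Good Points}
The first lemma lets us use $\sigma$ when defining a type. The link between definable types and separated bases is known from \cite{CD}.

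\begin{lem}\label{lem:transfer}
Let $B=\acl_\G(Cc)$. Suppose that for every $\ACVF$ formula $\psi$ and every tuple $d$ from $B$, the set $\{b\in\U:\psi(d,b)\}$ is $C$-definable in $T$. Then $c$ is good over $C$.
\end{lem}

\begin{proof}
It is enough to show that these sets are definable in $\ACVF$ with parameters from $\U$. Their geometric codes are then fixed by $\Aut(\U/C)$, and so belong to $C$.

By Fact \ref{fact:acvf}(2), the tuple $d$ is the image, under an $\ACVF$ definable map, of a field tuple $m$ in some valued field extension such that $\tp_0(m/\U')$ is definable over $B$. The sets $\{b\in\U:\psi(m,b)\}$ are then $C$-definable in $T$. By quantifier elimination, it remains to show that for each $n$ the relation
\[
v(g(m))\le v(h(m))
\]
on polynomials $g,h$ of degree at most $n$ is definable in $\ACVF$.

Let $M\prec\U$ be spherically complete with $C\subseteq M^{\mathrm{eq}}$. The $M$-span of the monomials in $m$ of degree at most $n$ has a separated basis $\xi_1,\ldots,\xi_r$. So there are $M$-linear forms $\lambda_i$ such that, for $g$ over $M$,
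\[
v(g(m))=\min_i\big(v(\lambda_i(g))+v(\xi_i)\big).
\]
Each set $\{\gamma\in\Gamma(M):\gamma\le v(\xi_i)-v(\xi_j)\}$ is downward closed and definable in $T$. By o-minimality it is a ray, the empty set, or everything. Hence our relation agrees on $M$ with an $\ACVF$ formula over $M$. Since $M\prec\U$, they agree on $\U$.
\end{proof}

\begin{lem}\label{lem:good}
\leavevmode
\begin{enumerate}
\item A realization of a $C$-definable global type of $T$ is good over $C$.
\item Let $b\in C$ be a closed ball. Every nonempty $C$-definable subset of $\red(b)$ has a good point.
\item Let $c\in\dcl(Ca)$ be good over $C$. Suppose that $a$ is good over $\acl(Cc)$, with $\U'$ in the role of $\U$. Then $a$ is good over $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $c$ realize the type $\fp$, and let $d\in\acl(Cc)$. Choose $\theta(x,z)$ over $C$ such that $\theta(c,d)$ holds and $\theta(x,z)$ always has at most $n$ solutions in $z$. Then $\fp\cup\{\theta\}$ has at most $n$ global completions. Each is singled out by one formula, so each is definable. They are permuted by $\Aut(\U/C)$, and $C=\acl(C)$, so each is $C$-definable. Now apply Lemma \ref{lem:transfer}.

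(2) Take a point $c_0$ of the given set in $\U$, and put $B_0=\acl_\G(Cc_0)$. A finite tuple from $B_0$ which includes $c_0$ lies in a $C$-definable set $W$ whose projection to $\red(b)$ has fibers $W_z$ of size at most some $n$. We claim that $x\in W\wedge\psi(x,y)$ is stable for every $\ACVF$ formula $\psi$.

Otherwise Fact \ref{fact:stable}(1) gives a uniformly definable, strictly increasing chain $Y_0\subset Y_1\subset\cdots$ of subsets of $W$. For $1\le j\le n$, the sets
\[
\{z\in\red(b):|Y_i\cap W_z|\ge j\}
\]
increase with $i$. At every step, the increase is strict for at least one $j$. For some $j$ we thus obtain an infinite uniformly definable chain of subsets of $\red(b)$, and so of $k$. This is impossible, since $k$ is stably embedded and $\ACFA$ is simple. The claim follows.

By Fact \ref{fact:stable}(2), the type $\tp(B_0/C)$ has a global extension whose restrictions to $\ACVF$ formulas are $C$-definable in $T$. A realization enumerates $\acl_\G(Cc)$, where $c$ is the coordinate corresponding to $c_0$. Lemma \ref{lem:transfer} applies.

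(3) The definitions of $\tp_0(\acl_\G(Ca)/\U')$ are $\ACVF$ formulas over $\acl_\G(Cc)$. Compose them with the definitions of $\tp_0(\acl_\G(Cc)/\U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
We prove the statement for all $C$ and $\U$ simultaneously. By Lemma \ref{lem:good}(3), applied to coordinate projections, we may assume $X\subseteq K$. For $a\in X$ put
\[
S_X(a)=\{v(a-a'):a'\in X,\ a'\ne a\}.
\]
By o-minimality and compactness, the number of convex components of $S_X(a)$ has a finite maximum $n(X)$ as $a$ varies. We argue by induction on $n(X)$. If $n(X)=0$, then $X$ is a single point of $C$, which is good.

Otherwise, the ultrametric inequality shows that the upward closure of $S_X(a)$ is independent of $a$. It is $[\rho,\infty)$, $(\rho,\infty)$ or $\Gamma$, where $\rho\in C$. In the last case put $\rho=-\infty$.

\textbf{The open case.} Suppose that the infimum $\rho$ is not attained. Fix $a\in X(\U)$. Then $S_X(a)$ contains an interval $(\rho,\rho')$. By Fact \ref{fact:DH}(1), the condition that $v(x-a)$ lie in the cut of $\Gamma(\U)$ just above $\rho$ determines a complete global type $\fp$. This type is consistent with $X$, so it concentrates on $X$. It does not depend on the choice of $a\in X(\U)$, so it is $C$-invariant.

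The type $\fp$ is also definable. It contains $\varphi(x,b)$ exactly when, for all $\gamma>\rho$ close enough to $\rho$, the equation $v(x-a)=\gamma$ implies $\varphi(x,b)$. By Lemma \ref{lem:good}(1), its realizations are good. This case does not use the induction hypothesis.

\textbf{The closed case.} Suppose that $\rho$ is attained. Then $X$ lies in a closed ball $b\in C$ of radius $\rho$. By Lemma \ref{lem:good}(2), the image of $X$ in $\red(b)$ has a good point $c$. Put $X'=X\cap c$. For $a\in X'$ we have $S_{X'}(a)=S_X(a)\setminus\{\rho\}$.

If $\rho$ is isolated in $S_X(a)$ for every $a\in X'$, then $n(X')<n(X)$. If not, then $X'$ falls under the open case. Either way $X'$ has a point which is good over $\acl(Cc)$, and Lemma \ref{lem:good}(3) finishes the proof.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Theorems \ref{thm:ntp2} and \ref{thm:fork}, only the assertions about extension bases remain. Forking and dividing over a set are unchanged on passing to its algebraic closure, so let $C=\acl(C)$. Let $\varphi$ be a consistent formula over $C$. After pulling it back, we may assume it is in the field sort.

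Theorem \ref{thm:density} gives a $C$-invariant quantifier free type $\fq$ consistent with $\varphi$. Then $\mu_\fq$ is $C$-invariant, so it vanishes on formulas which fork over $C$. As $\mu_\fq(\varphi)>0$, the formula $\varphi$ does not fork over $C$. So $C$ is an extension base. In an $\NTP$ theory, forking and dividing agree over extension bases \cite{CK}.
\end{proof}

\begin{cor}\label{cor:gei}
Every imaginary $e$ is algebraic over $A=\acl_\G(e)$.
\end{cor}

\begin{proof}
Let $f$ be a definable map from a power of $K$ onto the sort of $e$. Apply Theorem \ref{thm:density} to $f^{-1}(e)$ over $\acl(e)$. We get a quantifier free type $\fq$, definable over $A$, with $\mu_\fq(f(x)=e)>0$. For the distinct conjugates $e'$ of $e$ over $A$, the formulas $f(x)=e'$ are pairwise inconsistent and all have this same measure. So there are finitely many of them.
\end{proof}

\section{The Galois Group of the Imaginaries}\label{sec:galois}

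\begin{thm}\label{thm:galois}
Let $A=\acl_\G(A)$, and let $Q$ be a finite orbit of $\Aut(\U/A)$ on the imaginaries. The permutation group induced on $Q$ is an abelian $p$-group.
\end{thm}

\textbf{Informal Idea.} A point of $Q$ can be read off from a lift of $\sigma$ to a finite Galois extension $E$ of the field of a definable type. The group $\bG_A$ lifts to $E$ up to a finite central ambiguity $Z$, and $Q$ is moved only through $Z$. The action of $\bG_A$ on the field of the type is unipotent in a suitable basis. This prevents $Z$ from having a part of order prime to $p$.

\begin{proof}
Write $\bG=\bG_A$. Let $f$ be a definable map from a power of $K$ onto the sort of $Q$. By Theorem \ref{thm:density} there is $a\in f^{-1}(Q)$ whose quantifier free type $\fq$ over $\U$ is definable over $A$. Let $N$, $\bar N$, $\Sigma$ and $\fp_s$ be as in Section \ref{sec:haar}. Every $\tau\in\bG$ extends uniquely to an automorphism of the valued field $N$ fixing $\nabla a$. We let $\bG$ act on $N$ in this way.

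\medskip
\textbf{Step 1. A finite extension.} Define $\Phi\colon\Sigma\to Q\cup\{*\}$ by setting $\Phi(s)=e$ if $e\in Q$ and $\fp_s$ contains $f(x)=e$, and $\Phi(s)=*$ if there is no such $e$. This map is locally constant, by Proposition \ref{prop:haar}. If $g\in\Aut(\bar N)$ extends $\tau\in\Aut(\U/A)$, then transport of structure gives
\begin{equation}\label{eq:equiv}
\Phi(gsg^{-1})=\tau\Phi(s).
\end{equation}
In particular, the image of $\Phi$ contains $Q$, and $\Phi$ is invariant under conjugation by $\Gal(\bar N/N)$. It is also invariant under conjugation by any $s_0\in\Sigma$. Indeed $s_0ss_0^{-1}$ is the conjugate of $s$ by $s_0s^{-1}\in\Gal(\bar N/N)$.

Consider the group of those $h\in\Gal(\bar N/N)$ with $\Phi(hs)=\Phi(s)$ for all $s\in\Sigma$. It is open. By the preceding paragraph it is normalized by $\Sigma$, and by every $g$ as in \eqref{eq:equiv}. Let $E$ be its fixed field. Then $E/N$ is a finite Galois extension preserved by all these automorphisms, and $\Phi(s)$ depends only on $s|_E$. Put $H=\Gal(E/N)$.

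\medskip
\textbf{Step 2. Every element of $\bG$ extends to $E$.} So far we know this only for the elements which commute with $\sigma$. Write $E=N(y)$. The conjugates of $y$ over $N$ form a set $Y(c)$ defined by an $\ACVF$ formula with parameters $\nabla a$ and a finite field tuple $c$ from $\U$. Write $c'\sim c''$ if $Y(c')$ and $Y(c'')$ are finite and generate the same extension of $N$. We must show that $c\sim\tau c$ for all $\tau\in\bG$.

An instance of $c'\sim c''$ is witnessed by a bound on the sizes of the two sets, and by finitely many polynomials over $N$ expressing the elements of each set in terms of the other. The coefficients are $\ACVF$ definable over $\nabla a$ and a tuple $u$ from $\U$. Thus $\sim$ is a union of conditions of the form
\[
\exists u\ \big[\chi(\nabla x,u,c',c'')\in\fq\big].
\]
Each of these is an $\ACVF$ formula over $A$, because $\fq$ is definable over $A$.

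By Step 1, any two realizations of $\tp(c/A)$ are related by $\sim$. By compactness there are a set $W\in\tp(c/A)$ and an $\ACVF$ formula $\theta$ over $A$ such that $\theta$ holds on $W\times W$ and implies $\sim$. By Theorem \ref{thm:density}, the set $W$ is consistent with a global $\ACVF$ type $\mathfrak r(z)$ definable over $A$. Then $\theta(c,z)\in\mathfrak r$. Hence also $\theta(\tau c,z)\in\mathfrak r$ for every $\tau\in\bG$. Any $c'\in\U$ satisfying both formulas gives $c\sim c'\sim\tau c$.

\medskip
\textbf{Step 3. A central subgroup.} Let $\tG$ be the group of automorphisms of $E$ extending elements of $\bG$, with the topology of pointwise convergence. We have an exact sequence
\[
1\to H\to\tG\to\bG\to1 .
\]
The map $\tG\to\bG$ is open. To see this, let $y'$ be a finite tuple from $E$. Its $\ACVF$ type over $N$ is isolated by a formula over $\nabla a$ and a finite tuple $c'$ from $\U$. If $g\in\tG$ fixes $c'$, then $gy'=hy'$ for some $h\in H$, and $h^{-1}g$ fixes $y'$.

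By Lemma \ref{lem:connected}, every open subgroup of finite index in $\tG$ maps onto $\bG$, and so has index at most $|H|$. There is therefore a smallest such subgroup $\tG^\circ$. It maps onto $\bG$, and has no proper open subgroup of finite index. It centralizes $H$, since the centralizer of $H$ is open and of finite index. It is normalized by each $s|_E$ with $s\in\Sigma$, since conjugation by $s|_E$ is an automorphism of the topological group $\tG$. Put
\[
Z=\tG^\circ\cap H .
\]
This finite group commutes with both $\tG^\circ$ and $H$. In particular it is abelian.

Let $g\in\tG^\circ$ lie over some $\tau\in\Aut(\U/A)$. Working on $E$, put $z(g)=gsg^{-1}s^{-1}$. This element lies in $\tG^\circ$ and is trivial on $N$, so it lies in $Z$. It does not depend on $s\in\Sigma$, and $z(gg')=z(g)z(g')$. By \eqref{eq:equiv},
\[
\tau\Phi(s)=\Phi(z(g)s).
\]
If $z(g)=1$, then $\tau$ fixes $Q$ pointwise. So the group induced on $Q$ is a quotient of a subgroup of $Z$. It remains to prove that $Z$ is a $p$-group.

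\medskip
\textbf{Step 4. An invariant valuation on leading forms.} For a valued field $L$, let
\[
\gr L=\bigoplus_\gamma\{v\ge\gamma\}/\{v>\gamma\},
\]
and let $\cR(L)$ be the fraction field of this domain. Write $\bar y\in\gr L$ for the leading form of $y\in L^\times$. The extension $\cR(E)/\cR(N)$ is finite, and $\tG$ acts on $\cR(E)$ with open stabilizers.

Consider the $\U$-algebra generated by the $p$-power roots of the entries of $\nabla a$. Choose a basis $d_0=1,d_1,\ldots$ consisting of monomials. The $d_i$ are fixed by $\bG$. Let $V_n$ be the $\U$-span of $d_0,\ldots,d_n$. The valuation attains a maximum on $d_n+V_{n-1}$. Indeed, by definability of $\fq$ this is a first order statement over $A$, and it holds over a spherically complete model by Fact \ref{fact:acvf}(3). Let $\xi_0=1$, and let $\xi_n$ attain the maximum.

The $\xi_n$ form a separated basis. So $\cR(N)$ is the union of the fields
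\[
R_n=\cR(\U)(\bar\xi_0,\ldots,\bar\xi_n).
\]
Every $\tau\in\bG$ permutes $d_n+V_{n-1}$ and preserves the ordering of valuations. Hence $v(\tau\xi_n)=v(\xi_n)$, and
\begin{equation}\label{eq:unipotent}
\tau\bar\xi_n-\bar\xi_n\in R_{n-1}.
\end{equation}
In particular each $R_n$ is preserved by $\bG$.

Let $J$ be the set of $j\ge1$ for which $\bar\xi_j$ is transcendental over $R_{j-1}$. Call a valuation $w$ on $R_n$ \emph{admissible} if it is trivial on $\cR(\U)$, and $w(\bar\xi_j)<w(r)$ whenever $j\in J$, $j\le n$ and $r\in R_{j-1}^\times$. An admissible valuation on $R_{n-1}$ has exactly one admissible extension to $R_n$ if $n\in J$. Otherwise it has a finite, nonzero number of them. So the admissible valuation rings of $R_n$ form a finite set. By \eqref{eq:unipotent}, they are permuted by $\bG$. Finitely many elements suffice to tell them apart, so the action has open kernel. By Lemma \ref{lem:connected} it is trivial.

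Choose a valuation $w$ on $\cR(E)$ which is admissible on every $R_n$. Its restriction to $\cR(N)$ is $\bG$-invariant, and has finitely many extensions to $\cR(E)$. By the same reasoning, $\tG^\circ$ preserves the valuation ring of $w$. Write $r\approx r'$ for $w(r/r'-1)>0$. The values $w(\bar\xi_j)$, $j\in J$, are linearly independent over $\mathbf Q$. By \eqref{eq:unipotent},
\begin{equation}\label{eq:approx}
g\bar\xi_j\approx\bar\xi_j\qquad(g\in\tG^\circ,\ j\in J).
\end{equation}

\medskip
\textbf{Step 5. The group $Z$ is a $p$-group.} We first claim that for every $y\in E^\times$ there are $n>0$, $c\in\U^\times$, and a Laurent monomial $m$ in the $\bar\xi_j$, $j\in J$, with
\[
(\bar y/\bar c)^n\approx m .
\]
The element $\bar y$ is algebraic over $(\gr\U)[\bar\xi_j:j\in J]$. Taking a homogeneous component of a relation, we obtain a nontrivial relation
\[
\sum_{i,\nu}c_{i\nu}\,\bar\xi^{\,\nu}\,\bar y^{\,i}=0
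\]
in which the $c_{i\nu}\in\gr\U$ are homogeneous and all terms have the same degree. Two of the terms have the same $w$-value. By independence of the $w(\bar\xi_j)$, they have different $i$. Their ratio has the form $u=\bar y^{\,n}/(\bar c_1m)$ with $n>0$ and $c_1\in\U^\times$. It has degree zero, and $w(u)=0$.

Now write a relation of the same kind for $u$. The terms of least $w$-value share one $\nu$, so their coefficients have the same degree. Dividing by one of these coefficients and by $\bar\xi^{\,\nu}$ shows that the $w$-residue of $u$ is algebraic over $k(\U)$. Hence $u\approx\lambda$ for some $\lambda\in k(\U)^\times$. Choosing $c$ with $\bar c^{\,n}=\lambda\bar c_1$ proves the claim.

Put $r=\bar y/\bar c$. For $g\in\tG^\circ$, equation \eqref{eq:approx} gives $(gr/r)^n\approx1$. So $gr\approx\zeta(g)r$ for a unique $n$-th root of unity $\zeta(g)\in k$. These roots of unity belong to $A$. Therefore $\zeta$ is a homomorphism from $\tG^\circ$ to a finite group. Its kernel is open, so it is trivial. Since $Z$ fixes $c$, we conclude that
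\[
z\bar y\approx\bar y\qquad(z\in Z,\ y\in E^\times).
\]
Suppose that some $z\in Z$ had prime order $\ell\ne p$. Kummer theory would give $y\in E^\times$ with $zy=\zeta y$, where $\zeta$ is a primitive $\ell$-th root of unity. The residue of $\zeta$ is not $1$, so this contradicts $z\bar y\approx\bar y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The group $\Aut(\acl(A)/A)$ is a closed subgroup of the product of the groups it induces on its orbits. So the second assertion follows from Theorem \ref{thm:galois}.

For the first, put $A=\acl_\G(e)$ and $A_0=\G\cap\dcl(e)$. By Corollary \ref{cor:gei} and Theorem \ref{thm:galois}, the number of conjugates of $e$ over $A$ is a power of $p$. For a finite tuple $d'$ from $A$, the finite set of conjugates of $d'$ over $e$ has a geometric code, and this code lies in $A_0$. Hence $\tp(A/A_0)$ implies $\tp(A/e)$. Equivalently, $e$ has the same conjugates over $A_0$ as over $A$. Let $d$ be a finite tuple from $A_0$ over which the algebraic type $\tp(e/A_0)$ is isolated.
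\end{proof}

\section{A Coset Without a Code}\label{sec:counter}

We now assume $p>1$. The idea is that a transformally transcendental residue cannot define a new lattice. A geometric code for $P(x,\alpha)$ would therefore let the valued field language express the pairing $F\times F\to F/\wp(F)$, and this pairing has the independence property.

\subsection{Rigidity of Lattices}

\begin{lem}\label{lem:rigid}
Let $M\prec\U$, and let $\alpha\in k$ be transformally transcendental over $k(M)$. Every element of $K$ or of $S_n$ which lies in $\dcl(M\alpha)$ belongs to $M$.
\end{lem}

\begin{proof}
We first treat closed balls, counting points as balls of radius $\infty$. Such a ball has the form $h(\alpha)$, where $h$ is $M$-definable on a set $W\subseteq k$. By orthogonality of $k$ and $\Gamma$, we may assume that all the balls $h(\alpha')$ have the same radius $\rho\in\Gamma(M)\cup\{\infty\}$. For the same reason, the valuative distances between distinct balls of the family form a finite set $\Delta\subseteq\Gamma(M)$.

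Suppose $h(\alpha)\notin M$. Let $\gamma<\rho$ be the largest valuative distance from $h(\alpha)$ to a ball $h(\alpha')$ with $\alpha'\in W(M)$. The closed ball $b$ of radius $\gamma$ around $h(\alpha)$ belongs to $M$. Let $u\in\red(b)$ contain $h(\alpha)$. Then $u\notin M$. Otherwise, since $M\prec\U$, it would contain some $h(\alpha')$ with $\alpha'\in W(M)$, against the choice of $\gamma$.

Identify $\red(b)$ with $k$ over $M$. By stable embeddedness and Fact \ref{fact:acfa}, the element $u$ is transformally transcendental over $k(M)$. By Fact \ref{fact:DH}(1), all points of the open ball $u$ have the same type over $M$. Some of them lie in the $M$-definable set $\bigcup_{\alpha'\in W}h(\alpha')$, so all of them do. Now every element of $(\gamma,\rho)$ is the valuative distance between two points of $u$, and these points lie in distinct balls of the family. Thus $(\gamma,\rho)\subseteq\Delta$, a contradiction.

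For a lattice $s\in S_n$ we use induction on $n$. The intersection of $s$ with $K^{n-1}\times\{0\}$ belongs to $M$ by induction. The projection of $s$ to the last coordinate is a closed ball, so it belongs to $M$ too. After a change of coordinates over $M$, these are $\cO^{n-1}$ and $\cO$. Then $s$ is determined by $\{y:(y,1)\in s\}$. This set is a product of closed balls in $\dcl(M\alpha)$, which belong to $M$ by the first part.
\end{proof}

\subsection{The Counterexample}

\begin{thm}\label{thm:counter}
For every small $M_0\prec\U$ there are $x\in K$ and $\alpha\in k^\times$ such that the set $P(x,\alpha)$ of \eqref{eq:coset} has no code in $\G$ over $M_0$.
\end{thm}

\begin{proof}
Enlarging $M_0$, we may assume it is spherically complete. Consider the Hahn field $M=M_0((t^{\mathbf Q(\sigma)}))$. We give it the composite of the $t$-adic valuation with the valuation of $M_0$, and let $\sigma$ act on both coefficients and exponents. It is a spherically complete model of $\VFA$, with valuation group $\mathbf Q(\sigma)\oplus\Gamma(M_0)$ and residue field
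\[
k(M)=k(M_0).
\]
By Fact \ref{fact:DH}(2) it is a model of $\TV$, and we embed it in $\U$ over $M_0$.

Put $x=t^{-1}$, so that $v(x)<\Gamma(M_0)$. By Fact \ref{fact:DH}(1), for each $\mu\in\cO(M_0)$ there is $\tau_\mu\in\Aut(\U/M_0)$ with $\tau_\mu x=x+\mu$. Let $\alpha\in k$ be transformally transcendental over $k(M)$.

Suppose that $P(x,\alpha)$ has a geometric code over $M_0$. Then there is an $M_0$-definable map $d$ into the geometric sorts, whose domain contains $(x,\alpha)$, such that two pairs in the domain have the same image if and only if they define the same set $P$.

By Lemma \ref{lem:rigid}, the coordinates of $d(x,\alpha)$ in the sorts $K$ and $S_n$ lie in $M$. Those in the sorts $T_n$ lie in $s/\cM s$ for lattices $s\in M$. Choose bases in $M$ for all the lattices involved. We can then write
\begin{equation}\label{eq:separate}
d(x,\alpha)=g(m,\delta(\alpha)).
\end{equation}
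Here $m$ is a field tuple from $M$, the map $g$ is definable in $\ACVF$ without parameters, and $\delta$ is an $M$-definable map into a power of $k$.

Let $W\subseteq k^\times$ be the $M$-definable set of those $\beta$ for which \eqref{eq:separate} is defined and holds with $\beta$ in place of $\alpha$. It contains every element transformally transcendental over $k(M)$. For $\theta\in F^\times$ we have $\sigma(\alpha\theta)/(\alpha\theta)=\sigma(\alpha)/\alpha$, so $\alpha\theta$ is such an element. Thus $\alpha F^\times\subseteq W$. Since $M\prec\U$, there is $\alpha_0\in k(M)^\times$ with $\alpha_0F^\times\subseteq W$.

Let $\beta\in W(M)$ and $\mu\in\cO(M_0)$. Both $\beta$ and $\delta(\beta)$ lie in $k(M)=k(M_0)$, so they are fixed by $\tau_\mu$. Applying $\tau_\mu$ to \eqref{eq:separate} at $\beta$ gives $d(x+\mu,\beta)=g(\tau_\mu m,\delta(\beta))$. Therefore
\[
\operatorname{res}\mu\in\beta\,\wp(F)\iff P(x+\mu,\beta)=P(x,\beta)\iff g(\tau_\mu m,\delta(\beta))=g(m,\delta(\beta)).
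\]
Put $F_0=F(M_0)$. For $\theta\in F_0$ choose $\mu(\theta)\in\cO(M_0)$ with residue $\alpha_0\theta$. Taking $\beta=\alpha_0/\theta'$, we find that for all $\theta\in F_0$ and $\theta'\in F_0^\times$,
\begin{equation}\label{eq:pairing}
\theta\theta'\in\wp(F_0)\iff g\big(\tau_{\mu(\theta)}m,\ \delta(\alpha_0/\theta')\big)=g\big(m,\ \delta(\alpha_0/\theta')\big).
\end{equation}

The right side of \eqref{eq:pairing} is a fixed $\ACVF$ formula, evaluated at a tuple depending only on $\theta$ and a tuple depending only on $\theta'$. So it is NIP.

On the other hand, $F_0$ is pseudofinite, so $F_0/\wp(F_0)\cong\mathbf F_p$. Let $\theta_1,\ldots,\theta_n\in F_0$ be linearly independent over $\mathbf F_p$, and consider the map
\[
F_0\to(F_0/\wp(F_0))^n,\qquad\theta'\mapsto(\theta_i\theta')_i .
\]
It is onto. Otherwise some nonzero $\mathbf F_p$-linear combination $\theta$ of the $\theta_i$ would satisfy $\theta F_0\subseteq\wp(F_0)$, which is impossible. Its fibers are infinite, so each contains a nonzero element. Hence the left side of \eqref{eq:pairing} shatters $\{\theta_1,\ldots,\theta_n\}$. As $n$ is arbitrary, this is a contradiction.
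\end{proof}

This proves Theorem \ref{thm:main}(4).

\begin{proof}[Proof of Corollary \ref{cor:frob}]
By Theorem \ref{thm:main}(3) and compactness, finitely many partial definable maps to the geometric sorts, each with bounded fibers, cover the $E$-classes in every model of $\TV$ in which $E$ is an equivalence relation. Send each class to its image under the first map defined at it, recording the index of that map. The required properties of the resulting map are expressed by one sentence. By Theorem \ref{thm:DH}(1) this sentence holds in $K_q$ for large $q$, which gives (1).

If (2) failed, a nonprincipal ultraproduct over the powers $q$ in question would be a model of $\TV$ of characteristic $p$. In it, a definable map with finitely many parameters would code all the sets $P(x,\alpha)$. This contradicts Theorem \ref{thm:counter}.
\end{proof}

\end{document}
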